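\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\orb}{\mathcal{O}}

\begin{document}

\title{Homology of finite multishelves and Yang--Baxter solutions}
\author{Claude}
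\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the multi-term distributive homology of a finite multishelf through representations of its monoid of inner endomorphisms. For arbitrary scalars we determine when the homology vanishes and in which degree it begins. The main result is a complete formula, torsion included, which holds whenever the representations singled out by the scalars have no higher extensions among themselves. It recovers both the Etingof--Gra\~na theorem for racks and the Przytycki--Putyra computation for distributive lattices. Then we find the Betti numbers of every finite left non-degenerate set-theoretic solution of the Yang--Baxter equation and restrict its torsion. This answers a question of Lebed and Vendramin.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Rack homology was introduced by Fenn, Rourke and Sanderson \cite{FRS}. Przytycki and Sikora \cite{Prz,PS} placed it in a much larger family: a set $X$ with mutually distributive operations $\star_1,\dots,\star_k$, called a multishelf, has a chain complex for every choice of scalars $a_1,\dots,a_k$. Two computations stand out in this theory. Etingof and Gra\~na \cite{EG} found the homology of a finite rack away from the primes dividing the order of its inner group, and Lebed \cite{Leb} extended their theorem to a class of shelves. Przytycki and Putyra \cite{PP} found the four-term homology of a finite distributive lattice. Recent progress \cite{Nos,SF} concerns the remaining primes for connected quandles. As far as we know, no formula has been available for multishelves in general. The same is true for the homology of set-theoretic solutions of the Yang--Baxter equation \cite{CES}. Beyond racks, its Betti numbers are known for special families, such as cyclic biquandles \cite{LWY}. Lebed and Vendramin noticed that the Etingof--Gra\~na formula fails for involutive solutions, and asked what their Betti numbers measure \cite[Question~9.18]{LV}.

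We show that these problems are governed by representations of the monoid generated by the translations $\rho^r_y(x)=x\star_r y$. Call an irreducible representation \emph{resonant} if it is annihilated by $\sum_r a_r\rho^r_y$ for every $y$. For every finite multishelf and all scalars, homology over a field is nonzero exactly when some resonant $S$ has $\Ext^*(\mathbf 1,S)\neq0$ (Theorem~\ref{thm:vanishing}). The main result, Theorem~\ref{thm:main}, computes the homology completely, with its torsion, when there are no higher extensions between resonant representations. The answer is a sum over paths in a finite graph, with generating function
$$
v(t)\,\bigl(1-tB(t)\bigr)^{-1}d .
$$
The hypothesis holds for all scalars if the operations are invertible and we invert the order of the inner group. More generally, suppose that each translation equals a higher power of itself and that the trivial operation is included. Then, away from an explicit finite set of primes, the hypothesis holds outside finitely many subspaces of codimension at least two. It cannot be dropped, and for the remaining scalars we obtain only Theorem~\ref{thm:vanishing}.

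No such restriction appears in the application to the Yang--Baxter equation. For every finite left non-degenerate solution, Theorem~\ref{thm:YB} gives
$$
\rk H_n(X,r)=\frac1{|G|}\sum_{g\in G}|\orb^g|^n,
$$
where $G$ is the permutation group of the solution and $\orb$ is the set of orbits of its derived shelf.

The second section describes the monoid of a multishelf and its irreducible representations.

In the third section we write the multi-term complex as a tensor algebra with a differential and deduce the vanishing criterion. For racks this product goes back to Clauwens \cite{Cla}; see also \cite{CFLM,Nos}.

In the fourth section we replace the monoid algebra by a product of matrix algebras, which splits the complex into summands indexed by paths.

The fifth section contains the main theorem. We make it explicit by means of flags of idempotents, following an idea of Margolis, Saliola and Steinberg \cite{MSS}.

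The sixth section is devoted to the Yang--Baxter equation. In the last one we construct the homological operations sought in \cite{PP}, compute the rational homology of Coxeter quandles, and discuss the limits of the formula.

\section{Multishelves and their monoids}\label{sec:monoids}

Here we fix the notation and collect the few facts about monoids that are needed later. Translations are written on the right of their arguments.

\subsection{Inner endomorphisms}

A \emph{multishelf} is a set $X$ with operations $\star_1,\dots,\star_k$ such that
$$
(x\star_r y)\star_s z=(x\star_s z)\star_r(y\star_s z)
$$
for all $r$ and $s$. It is a \emph{multirack} if the translations $\rho^r_y\colon x\mapsto x\star_r y$ are bijective, and a \emph{multispindle} if $x\star_r x=x$. The operation $x\vdash y=x$ can be added to any multishelf, and $x\dashv y=y$ to any multispindle.

\begin{definition}
A multishelf is \emph{regular} if there is $N\geqslant1$ such that $\rho^{N+1}=\rho$ for every translation $\rho$. It is \emph{idempotent} if one can take $N=1$.
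\end{definition}

\noindent Finite multiracks are regular. Semilattices and distributive lattices are idempotent.

\begin{definition}
An \emph{acting monoid} for $X$ is a monoid $M$ with a right action on $X$ and with generators $\rho^r_y$, such that $x\rho^r_y=x\star_r y$ and
\begin{equation}\label{eq:comm}
\rho^r_y\,m=m\,\rho^r_{ym}\qquad\text{for all }m\in M.
\end{equation}
\end{definition}

\noindent It is enough to check \eqref{eq:comm} when $m$ is a generator. The main example is the monoid $\Inn(X)$ of \emph{inner endomorphisms}, generated by the translations themselves. In a finite monoid we write $m^\omega$ for the idempotent power of $m$.

\begin{lemma}\label{lem:monoid}
Let $M$ be a finite acting monoid.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $e$ is an idempotent, then $me=eme$. Thus $Me$ is a monoid with unit $e$, the map $m\mapsto me$ is a homomorphism, and a product of idempotents is an idempotent.
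\item There is an idempotent $e$ for which $Me$ is a group.
\item If $X$ is regular and $M=\Inn(X)$, then $m=mm^\omega$ for every $m\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:comm} we have $Mm\subset mM$, which gives (i). For (ii) choose $e$ with $Me$ as small as possible. An idempotent $f\in Me$ then has $Mf=Me$, so that $e=ef=f$. A finite monoid with a single idempotent is a group.

The generators satisfy (iii). Suppose that $m$ and $n$ do, and put $f=n^\omega$. Then $n$ is a unit of $Mf$. By (i) the element $u=mf$ satisfies $u=uu^\omega$, so $uu'u=u$ for a power $u'$ of $u$. For $w=mn=un$ we get $w(n^{-1}u')w=w$. Hence $w\in wMw\subset w^2M$. By iteration $w\in w^\omega M$, that is $w=w^\omega w$.
\end{proof}

\subsection{Irreducible representations}

Idempotents of $M$ carry an order and a preorder:
$$
f\leqslant e\quad\equiv\quad fe=f,\qquad\qquad f\preccurlyeq e\quad\equiv\quad ef=f.
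$$
We write $e\sim f$ if $e\preccurlyeq f\preccurlyeq e$, and $f\prec e$ if $f\preccurlyeq e$ but $f\not\sim e$. By Lemma~\ref{lem:monoid}(i), $f<e$ implies $f\prec e$.

Let $G_e$ be the group of units of $Me$. The other elements of $Me$ form an ideal. Hence a right $G_e$-module becomes an $M$-module, if we let $m$ act as $me$ when $me\in G_e$ and as zero otherwise. Such a module is said to have \emph{apex} $e$. An idempotent $f$ acts on it as the identity if $e\preccurlyeq f$, and as zero otherwise.

\begin{lemma}\label{lem:simple}
Let $\kk$ be a field and $M$ a finite acting monoid. Every simple right $\kk M$-module $S$ has an apex. Its apexes form one class of the relation $\sim$.
\end{lemma}
\begin{proof}
Since $me=eme$, the kernel of an idempotent $e$ is a submodule, so $e$ acts as $0$ or as $1$. Take $e$ minimal for $\leqslant$ among those acting as $1$. Then $M$ acts through $Me$, and every non-unit of $Me$ acts nilpotently. A finite semigroup of nilpotent operators is nilpotent, so the ideal of non-units annihilates $S$. Thus $e$ is an apex. An idempotent $e'$ is minimal among those acting as $1$ precisely when $e'\sim e$: indeed, if $e\prec e'$ then $ee'<e'$ also acts as $1$.
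\end{proof}

\noindent This is a special case of the Clifford--Munn--Ponizovski\u{\i} theorem. From now on one idempotent is fixed in each class.

\section{Multi-term chain complexes}\label{sec:complex}

We need the multi-term complex with coefficients in a module, even to study trivial coefficients. Throughout, $R$ is a principal ideal domain, $a_1,\dots,a_k\in R$ are scalars with sum $\Sigma$, and $A=RM$ for an acting monoid $M$. Unlabelled tensor products are taken over $R$.

\subsection{The complex as a tensor algebra}

Put $\theta_x=\sum_r a_r\rho^r_x\in A$. For a right $A$-module $V$ let $M$ act diagonally on
$$
C_n(X;V)=V\otimes RX^n,
$$
and define
\begin{equation}\label{eq:diff}
\partial(v,x_1,\dots,x_n)=\sum_{i=1}^n(-1)^{i-1}\bigl((v,x_1,\dots,x_{i-1})\theta_{x_i},\,x_{i+1},\dots,x_n\bigr).
\end{equation}
For the trivial module $V=R$ this is the multi-term complex of \cite{PP,PS}, graded as is usual for racks.%
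\footnote{
Our $H_{n+1}(X;R)$ is the group $H_n$ of \cite{PP} for $n\geqslant1$. The extra term $C_0=R$, with $\partial(x)=\Sigma$, affects only the lowest degree.
}
Rack homology is the case $\theta_x=\rho_x-1$.

Let $E=A\otimes RX$ be the bimodule with the left action on the first factor and the diagonal right action. It is free as a left module, and $V\otimes_AE=V\otimes RX$. By \eqref{eq:comm} the map
$$
\theta\colon E\to A,\qquad \theta(u,x)=u\theta_x,
$$
is a homomorphism of bimodules. Its image $I$ is the ideal generated by all $\theta_x$.

Consider, more generally, a complex $P$ of $A$-bimodules in non-negative degrees with a chain map $\theta\colon P\to A$. Write $P[1]$ for $P$ shifted up by one. The tensor algebra
$$
\T_A(P)=A\ \oplus\ P[1]\ \oplus\ P[1]\otimes_AP[1]\ \oplus\ \cdots
$$
has a unique derivation which vanishes on $A$ and equals $\partial_{P[1]}+\theta$ on $P[1]$. Its square is zero, because it is zero on generators. Comparing with \eqref{eq:diff} we see that
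\begin{equation}\label{eq:tensor}
C(X;V)=V\otimes_A\T_A(E).
\end{equation}

\begin{lemma}\label{lem:ann}
We have $H_0(\T_A(E))=A/I$, and $I$ annihilates every $H_j(\T_A(E))$ on both sides. Any $c\in I\cap R$ annihilates $H(X;V)$.
\end{lemma}
\begin{proof}
Homology of a differential graded algebra is a bimodule over its part of degree zero. If $c=\theta(w)$, then $u\mapsto(-1)^{\deg u}uw$ is a homotopy between multiplication by $c$ and the zero map.
\end{proof}

\subsection{Resonance}

Assume now that $R=\kk$ is a field and that $X$ and $M$ are finite.

\begin{definition}
A simple right $A$-module $S$ is \emph{resonant} if $S\theta_x=0$ for all $x\in X$.
\end{definition}

\noindent The scalars for which a given $S$ is resonant form a linear subspace $L_S\subset\kk^k$.

\begin{theorem}\label{thm:vanishing}
The least $n$ with $H_n(X;V)\neq0$ equals the least $n$ such that $\Ext^n_A(V,S)\neq0$ for some resonant $S$. In particular, $H(X;V)=0$ if and only if all these groups vanish.
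\end{theorem}
\begin{proof}
The complex $\T_A(E)$ consists of free left modules, so \eqref{eq:tensor} gives a first quadrant spectral sequence
$$
E^2_{ij}=\Tor^A_i\bigl(V,H_j(\T_A(E))\bigr)\ \Longrightarrow\ H_{i+j}(X;V).
$$
The simple left $A/I$-modules are the duals $S^*$ of resonant modules, and $\Tor_i^A(V,S^*)^*=\Ext^i_A(V,S)$. Let $n\leqslant\infty$ be the second number in the statement. For $i<n$ the functor $\Tor_i^A(V,-)$ vanishes on all finite dimensional $A/I$-modules, so $E^2_{ij}=0$ by Lemma~\ref{lem:ann}. Thus $H_i(X;V)=0$ for $i<n$.

If $n$ is finite, we also get $H_n(X;V)=\Tor_n^A(V,A/I)$. The functor $\Tor^A_n(V,-)$ is right exact on finite dimensional $A/I$-modules. Hence this group maps onto every $\Tor^A_n(V,S^*)$, and it is nonzero.
\end{proof}

\begin{corollary}
For any finite multishelf, the scalars with $H(X;V)\neq0$ form a finite union of linear subspaces, namely of those $L_S$ for which $\Ext^*_A(V,S)\neq0$.
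\end{corollary}

\section{Decomposition of a chain complex}\label{sec:decomp}

By Lemma~\ref{lem:ann}, homology of $\T_A(E)$ sees only a quotient of $A$. We show here that, under a suitable condition, $A$ can be replaced with a product of matrix algebras. Neither $X$ nor $M$ has to be finite in this section.

\subsection{A change of the algebra}

Let $S_1,\dots,S_m$ be right $A$-modules, nonzero and free of finite rank over $R$. The duals $S_i^*=\Hom_R(S_i,R)$ are left modules, and the actions give a homomorphism
$$
A\to Q:=\prod_i\End_R(S_i)=\bigoplus_iS_i^*\otimes S_i .
$$

\begin{definition}\label{def:adm}
The family $S_1,\dots,S_m$ is \emph{admissible} if
\begin{enumerate}[label={\normalfont(A\arabic*)}]
\item the homomorphism $A\to Q$ is onto,
\item $\Tor^A_n(S_i,S_j^*)=0$ for all $i,j$ and all $n>0$,
\item the kernel of $A\to Q$ is contained in $I$.
\end{enumerate}
\end{definition}

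\noindent The first two conditions give $Q\otimes^L_AQ\simeq Q$, so $A\to Q$ is a homological epimorphism in the sense of \cite{GL}. Consequently,
\begin{equation}\label{eq:epi}
W\otimes_A^LQ\simeq W\quad\text{for every right $Q$-module }W.
\end{equation}

Choose a resolution $P\to E$ by free bimodules, that is by sums of copies of $A\otimes A$, and put $\bar P=Q\otimes_AP\otimes_AQ$. The map $\theta$ induces chain maps $P\to A$ and $\bar P\to Q$. The next proposition is in the spirit of derived localization \cite{BCL}.

\begin{proposition}\label{prop:change}
For an admissible family, both homomorphisms
$$
\T_A(E)\longleftarrow\T_A(P)\stackrel{\varphi}{\longrightarrow}\T_Q(\bar P)
$$
are quasi-isomorphisms.
\end{proposition}
\begin{proof}
Since $P$ is free on the right and $E$ is free on the left, induction shows that $P^{\otimes_An}\to E^{\otimes_An}$ is a quasi-isomorphism. The filtration by the number of factors is finite in each degree, and the claim for the left map follows.

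Write $T=\T_A(P)$ and $T'=\T_Q(\bar P)$. They are free on each side over $A$ and $Q$ respectively. By (A1) and (A3) both have $H_0=A/I$. Choose semi-free resolutions, all in non-negative degrees: $N'\to A/I$ of right $T'$-modules, $N\to N'$ of right $T$-modules, and $U\to T'$ of left $T$-modules.

A tensor algebra has the standard exact sequence of bimodules (see \cite{CQ})
$$
0\to T\otimes_AP[1]\otimes_AT\to T\otimes_AT\to T\to0,
$$
where $1\otimes p\otimes1\mapsto p\otimes1-1\otimes p$. This is a chain map for the tensor product differentials, because $\theta(p)\otimes1=1\otimes\theta(p)$. Together with the same sequence for $T'$, it gives a commutative diagram whose rows are short exact sequences:
$$
\begin{array}{ccccc}
N\otimes_AP[1]\otimes_AU&\longrightarrow&N\otimes_AU&\longrightarrow&N\otimes_TU\\
\downarrow&&\downarrow&&\downarrow\\
N'\otimes_Q\bar P[1]\otimes_QT'&\longrightarrow&N'\otimes_QT'&\longrightarrow&N'.
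\end{array}
$$
The lower left corner equals $N'\otimes_AP[1]\otimes_AT'$. Each free summand of $P$ contributes to the left vertical arrow a copy of $N\otimes U\to N'\otimes T'$. This is a tensor product of quasi-isomorphisms of $R$-free complexes, so the left arrow is a quasi-isomorphism. The middle arrow factors as
$$
N\otimes_AU\to N\otimes_AT'=(N\otimes_AQ)\otimes_QT'\to N'\otimes_QT'.
$$
Here the first map is a quasi-isomorphism because $N$ is free over $A$, and the second by \eqref{eq:epi} with $W=A/I$. Therefore the right arrow is a quasi-isomorphism, and so is $N\otimes_TT'\to N'$.

The composition $N=N\otimes_TT\to N\otimes_TT'\to N'$ is the chosen resolution. It follows that $N\otimes_T\Cone(\varphi)$ is acyclic. If $H_j(\Cone(\varphi))$ were the lowest nonzero homology of the cone, then the $j$-th homology of this acyclic complex would be
$$
A/I\otimes_{H_0(T)}H_j(\Cone(\varphi))=H_j(\Cone(\varphi))\neq0.
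$$
Hence $\varphi$ is a quasi-isomorphism.
\end{proof}

\subsection{A sum over paths}

For a right $A$-module $V$ with a free resolution $F$ put
$$
D(V,S)=F\otimes_AS^*.
$$
This is a complex of free $R$-modules with homology $\Tor^A(V,S^*)$. Let $g_i$ be the greatest common divisor of the matrix entries of all $\theta_x$ acting on $S_i$. For $g\in R$ denote by $Z(g)$ the complex with basis $1,z,z^2,\dots$, where $\deg z^n=n$ and
$$
\partial z^n=\begin{cases}gz^{n-1},&n\text{ is odd},\\0,&n\text{ is even}.\end{cases}
$$
It is the multi-term complex of a point with $\Sigma=g$.

\begin{theorem}\label{thm:paths}
Let $S_1,\dots,S_m$ be admissible. There are complexes $B'_{ij}$ of free $R$-modules, with $D(S_i\otimes RX,S_j)\simeq B'_{ij}$ for $i\neq j$ and $D(S_i\otimes RX,S_i)\simeq R\oplus B'_{ii}$, such that $C(X;V)$ is quasi-isomorphic to
$$
\bigoplus_{n\geqslant0}\ \bigoplus_{i_0,\dots,i_n}
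D(V,S_{i_0})\otimes Z(g_{i_0})\otimes B'_{i_0i_1}[1]\otimes Z(g_{i_1})\otimes\dots\otimes B'_{i_{n-1}i_n}[1]\otimes Z(g_{i_n})\otimes S_{i_n}.
$$
\end{theorem}
\begin{proof}
By \eqref{eq:tensor} and Proposition~\ref{prop:change}, $C(X;V)$ is quasi-isomorphic to $F\otimes_A\T_Q(\bar P)$. Inserting $Q=\bigoplus S_i^*\otimes S_i$ between the factors, we write this complex as
$$
\bigoplus D(V,S_{i_0})\otimes B_{i_0i_1}[1]\otimes\dots\otimes B_{i_{n-1}i_n}[1]\otimes S_{i_n},
\qquad B_{ij}=S_i\otimes_AP\otimes_AS_j^*.
$$
Because $E$ is free on the left, $S_i\otimes_AP$ is a free resolution of $S_i\otimes RX$. Hence $B_{ij}=D(S_i\otimes RX,S_j)$.

Besides the differentials of the factors, the total differential has terms coming from $\theta$. As $S_i\otimes_QS_j^*$ is $R$ for $i=j$ and zero otherwise, these terms delete a factor $B_{ii}$ by means of a chain map $\theta_i\colon B_{ii}\to R$. Its image is spanned by the numbers $\xi(s\theta_x)$ with $s\in S_i$ and $\xi\in S_i^*$, so it equals $g_iR$.

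If $g_i\neq0$, pick $z_i$ of degree zero with $\theta_i(z_i)=g_i$ and put $B'_{ii}=\ker\theta_i$. If $g_i=0$, do the same with the surjection $B_{ii}\to R$ induced by the bimodule map $E\to A$, $(u,x)\mapsto u$. In both cases $B_{ii}=Rz_i\oplus B'_{ii}$ as complexes, $\theta_i(z_i)=g_i$ and $\theta_i(B'_{ii})=0$. Put $B'_{ij}=B_{ij}$ for $i\neq j$. Collecting the maximal runs of factors $z_i$, empty runs included, produces the complexes $Z(g_i)$ and the required decomposition.
\end{proof}

\section{Computation of multi-term homology}\label{sec:hom}

We now turn the decomposition into a formula. In this section $X$ and $M$ are finite and $V$ is free of finite rank over $R$. Unless stated otherwise, $R$ is either an algebraically closed field $\kk$ or the ring of Witt vectors of $\kk=\overline{\mathbb F}_p$. The latter is a complete discrete valuation ring with maximal ideal $pR$. Tensoring a finitely generated abelian group with it retains the rank and the $p$-torsion.

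\subsection{The general formula}

Let $q$ be zero or, for Witt vectors, a power $p^j$ with $j\geqslant 1$. For a non-negatively graded complex $C$ of free $R$-modules with finitely generated homology groups put
$$
\PS_q(C)=\sum_n\beta_nt^n,
$$
where $\beta_n$ is the number of cyclic summands of $H_n(C\otimes R/q)$ isomorphic to $R/q$. Thus $\PS_0$ is the series of Betti numbers.

\begin{lemma}\label{lem:count}
The series $\PS_q(C)$ determine $H(C)$, and $\PS_q(C\otimes C')=\PS_q(C)\PS_q(C')$.
\end{lemma}
\begin{proof}
Up to homotopy, $C$ is a direct sum of shifts of $R$ and of complexes $R\xrightarrow{c}R$ with $c\neq0$. The latter has $\PS_q=1+t$ if $q\mid c$, and $\PS_q=0$ otherwise. Hence the coefficient of $t^n$ in $(\PS_q-\PS_0)/(1+t)$ counts the torsion summands $R/c$ of $H_n(C)$ with $q\mid c$. The tensor product of the complexes for $c$ and $c'$ is the sum of the complex for $\gcd(c,c')$ and its shift, which gives multiplicativity.
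\end{proof}

\begin{definition}
The scalars are \emph{isolated} if $\Ext^n_{\kk M}(S,S')=0$ for all $n>0$ and all resonant $\kk M$-modules $S$ and $S'$.
\end{definition}

\begin{lemma}\label{lem:lift}
If the scalars are isolated, then the resonant $\kk M$-modules lift to $R$-free modules $S_1,\dots,S_m$ over $A$, and any such lifts form an admissible family.
\end{lemma}
\begin{proof}
The obstruction to lifting a representation $S$ from $R/p^j$ to $R/p^{j+1}$ lies in the Hochschild group $H^2(\kk M,\End_\kk S)=\Ext^2_{\kk M}(S,S)=0$. So lifts exist by completeness of $R$; this is Green's argument \cite{Gre}.

Condition (A1) holds over $\kk$ by the density theorem, and over $R$ by Nakayama's lemma. The complex $D(S_i,S_j)\otimes\kk$ computes the corresponding $\Tor$ over $\kk M$, which is dual to $\Ext$. So (A2) follows from the universal coefficient theorem and Nakayama's lemma.

Let $\mathfrak k$ be the kernel of $A\to Q$. Then $\mathfrak k/\mathfrak k^2=\Tor_1^A(Q,Q)=0$. The module $A/(I+p^jA)$ has finite length, and its composition factors are resonant, so they are killed by $\mathfrak k$. As $\mathfrak k=\mathfrak k^2$, the whole module is killed by $\mathfrak k$. Thus $\mathfrak k\subset\bigcap_j(I+p^jA)=I$. If $R$ is a field, apply the same argument to $A/I$.
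\end{proof}

Call $S_i$ \emph{$q$-resonant} if $q\mid g_i$, that is if all $\theta_x$ vanish on $S_i/qS_i$.

\begin{theorem}\label{thm:main}
Let $X$ be a finite multishelf and assume that the scalars are isolated. Then for every $q$
\begin{equation}\label{eq:main}
\PS_q\bigl(C(X;V)\bigr)=v(t)\,\bigl(1-tB(t)\bigr)^{-1}d,
\end{equation}
where the row $v$, the matrix $B$ and the column $d$ are indexed by the $q$-resonant modules, and
$$
v_i=\PS_q\bigl(D(V,S_i)\bigr),\qquad
B_{ij}(t)=\PS_q\bigl(D(S_i\otimes RX,S_j)\bigr),\qquad
d_i=\rk S_i.
$$
These series determine all the groups $H_n(X;V)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:count} to the decomposition of Theorem~\ref{thm:paths}. Paths of length $n$ contribute only in degrees at least $n$, so the sum is finite in each degree. We have $\PS_q(Z(g))=1/(1-t)$ if $q\mid g$, and $\PS_q(Z(g))=0$ otherwise. Hence only paths through $q$-resonant modules count, and their sum is
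$$
\frac{v}{1-t}\sum_{n\geqslant0}\Bigl(\frac{t(B-1)}{1-t}\Bigr)^{n}d
=v\,\bigl(1-t-t(B-1)\bigr)^{-1}d.
$$
This is \eqref{eq:main}.
\end{proof}

\subsection{Regular multishelves}

Let $X$ be regular and $M=\Inn(X)$. In this case both the hypothesis and the ingredients of \eqref{eq:main} can be read from the poset of idempotents. For an idempotent $e$ define a finite complex $\Phi_e(V)$ by
$$
\Phi_e(V)_n=\bigoplus_{f_0<f_1<\dots<f_n=e}Vf_0 .
$$
Its differential is the alternating sum of the maps that omit $f_i$ for $i<n$; for $i=0$ we use the inclusion $Vf_0\subset Vf_1$. The group $G_e$ acts on the right, by multiplication on $V$ and by conjugation on flags. For $V=R$ we obtain the reduced chain complex of the order complex of $\{f\mid f<e\}$, shifted up by one.

\begin{proposition}\label{prop:flags}
If $|G_e|$ is invertible in $R$, and $S$ is an $R$-free module of finite rank with apex $e$, then
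$D(V,S)\simeq\Phi_e(V)\otimes_{G_e}S^*$.
\end{proposition}

\noindent For monoids of idempotents, extensions between simple modules were expressed through such order complexes in \cite{MSS}.

\begin{proof}
The terms $Af_0$ of $\Phi_e(A)$ are projective left modules. As a complex of $R$-modules, $\Phi_e(A)$ splits over the elements $m\in Me$, the summand of $m$ being spanned by the flags with $mf_0=m$. By Lemma~\ref{lem:monoid}(iii) this condition means $m^\omega\leqslant f_0$. If $m^\omega\neq e$, putting $m^\omega$ in front of a flag contracts the summand. If $m^\omega=e$, that is if $m\in G_e$, the summand is $R$ in degree zero.

Thus $\Phi_e(A)$ is a resolution of $RG_e$. The functor $-\otimes_{G_e}S^*$ is a direct summand of $-\otimes S^*$, so it turns $\Phi_e(A)$ into a projective resolution of the left module $S^*$. It remains to tensor this resolution with $V$.
\end{proof}

\begin{theorem}\label{thm:regular}
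Let $X$ be a finite regular multishelf, and let the orders of all $G_e$ be invertible in $\kk$. Assume that no two resonant modules have apexes $e'\prec e$. Then the scalars are isolated, and
$$
\PS_q\bigl(C(X;V)\bigr)=\sum_e\sum_{S,S'}\PS_q\bigl(\Phi_e(V)\otimes_{G_e}S^*\bigr)\,\bigl[(1-tB_e)^{-1}\bigr]_{SS'}\,\rk S'.
$$
Here $S$ and $S'$ run over the $q$-resonant irreducible representations of $G_e$, and $(B_e)_{SS'}$ is the multiplicity of $S'$ in $S\otimes R[Xe]$.
\end{theorem}
\begin{proof}
Simple $\kk G_e$-modules lift to $RG_e$, and we use these lifts. Let $S$ and $S'$ be resonant, with apexes $e$ and $e'$. If $f<e'$ and $Sf\neq0$, then $e\preccurlyeq f\prec e'$, which is excluded. So $\Phi_{e'}(S)$ and $\Phi_{e'}(S\otimes RX)$ are concentrated in degree zero. For the same reason they vanish unless $e=e'$, in which case they equal $S$ and $S\otimes R[Xe]$. By Proposition~\ref{prop:flags}, applied over $\kk$ and over $R$, the scalars are isolated and the matrix $B(t)$ is the direct sum of the matrices $B_e$.
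\end{proof}

In particular, all the series $\PS_q$ are then rational functions, and the $p$-torsion has exponent bounded independently of the degree. The assumption on apexes excludes few scalars.

\begin{proposition}\label{prop:codim}
If $\vdash$ is among the operations, then the scalars admitting resonant modules with apexes $e\prec e'$ form a finite union of subspaces of $\kk^k$ of codimension at least two.
\end{proposition}
\begin{proof}
Let $S$ and $S'$ be simple modules with apexes $e\prec e'$. Then $e$ acts as $1$ on $S$ and as $0$ on $S'$. On a simple module every element of $M$ is invertible or zero. Writing $e$ as a product of generators, we find $\rho^r_x$ which is invertible on $S$ and zero on $S'$. The element $a+b\rho^r_x$ vanishes on both modules only for $a=b=0$. So $L_S\cap L_{S'}$ meets the coordinate plane of $\vdash$ and $\star_r$ only at the origin.
\end{proof}

For a multirack the only idempotent is $1$, and nothing is excluded.

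\begin{corollary}\label{cor:multirack}
Let $X$ be a finite multirack with $|\Inn(X)|$ invertible in $\kk$. For any scalars, the coefficient of $t^n$ in $\PS_q(C(X;R))$ is
$$
\sum\,[S_0\otimes RX:S_1]\cdots[S_{n-1}\otimes RX:S_n]\,\rk S_n ,
$$
where the sum is over all sequences of $q$-resonant irreducible representations of $\Inn(X)$ with $S_0$ trivial, and brackets denote multiplicities.
\end{corollary}

\noindent For rack homology only the trivial representation is resonant, and its multiplicity in $RX$ is the number of orbits. This is the theorem of Etingof and Gra\~na. In general, Betti numbers need not grow like powers of an integer.

\begin{example}
Let $X$ be a class of twelve $5$-cycles in $A_5$, with conjugation $\star$. Take the operations $\vdash,\star,\star^2,\star^3$ and the complex scalars $(-1,\phi,-\phi,1)$, where $\phi$ is the golden ratio. Then $\theta_x=(\rho_x-1)(\rho_x-\zeta)(\rho_x-\zeta^{-1})$ with $\zeta=e^{2\pi i/5}$. The resonant representations are the trivial one and one of dimension three. Since $\mathbb CX$ is induced from the trivial representation of $\Z_5$,
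$$
B=\begin{pmatrix}1&1\\1&3\end{pmatrix},\qquad \PS_0=\frac1{1-4t+2t^2}=1+4t+14t^2+48t^3+\cdots.
$$
The growth rate is $2+\sqrt2$.
\end{example}

\subsection{Idempotent multishelves}

If $X$ is idempotent, then $M=\Inn(X)$ consists of idempotents and all $G_e$ are trivial. No prime has to be inverted, and we can state the result over $\Z$.

Let $T(g,\ell)$ be the free ring on generators $z,y_1,\dots,y_{\ell-1}$ of degree one, with the derivation $\partial z=g$, $\partial y_i=0$.

\begin{lemma}\label{lem:free}
We have $H_n(T(0,\ell))=\Z^{\ell^n}$. For $g\neq0$ the ring $H(T(g,\ell))$ is the free $\Z_g$-algebra on the classes of $y_i$, $zy_i+y_iz$ and $z^2$. In particular,
$$
H_n(T(g,\ell))=\Z_g^{\,r_{n,\ell}},\qquad r_{n,\ell}=\frac{\ell^{n+1}+(-1)^n}{\ell+1}.
$$
\end{lemma}
\begin{proof}
The listed elements are cycles with lexicographically leading words $y_i$, $zy_i$ and $zz$. Every word is uniquely a product of these words, possibly followed by one $z$. Hence the cycles listed freely generate a subring $W$, and $T(g,\ell)=W\oplus Wz$ with $\partial(wz)=\pm gw$. The Hilbert series of $W$ is $1/\bigl((1+t)(1-\ell t)\bigr)$.
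\end{proof}

For integer scalars and $e\in M$ put
$$
g_e=\gcd\Bigl\{\ \sum_{r:\ \rho^r_xe=e}a_r\ \Bigm|\ x\in X\Bigr\}.
$$

\begin{theorem}\label{thm:idem}
Let $X$ be a finite idempotent multishelf. If $\gcd(g_e,g_f)=1$ whenever $f\prec e$, then
\begin{equation}\label{eq:idem}
H(X;V)\cong\bigoplus_eH\bigl(\Phi_e(V)\otimes T(g_e,|Xe|)\bigr),
\end{equation}
with one summand for each class of idempotents. In general, \eqref{eq:idem} holds after localization at any prime that divides none of these numbers $\gcd(g_e,g_f)$.
\end{theorem}
\begin{proof}
Fix such a prime $p$. There is one irreducible representation with apex $e$. It has rank one, and it is $q$-resonant if and only if $q\mid g_e$. Theorem~\ref{thm:regular} gives
$$
\PS_q(C(X;V))=\sum_{e:\ q\mid g_e}\frac{\PS_q(\Phi_e(V))}{1-|Xe|t}.
$$
By Lemmas~\ref{lem:count} and~\ref{lem:free}, the complex on the right of \eqref{eq:idem} has the same series. So both sides have the same rank and the same $p$-torsion.
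\end{proof}

\begin{example}\label{ex:lattice}
Let $L$ be a finite distributive lattice with operations $\vdash,\lor,\land,\dashv$ and scalars $(a,b,c,d)$. Let $V\subset\Z L$ be the kernel of the augmentation. Up to the sign of the differential, $C(L;V)$ is the reduced initially normalized summand of \cite[Proposition~4.5]{PP}, from which the rest of the homology is derived there. Constant maps kill $V$, so this complex does not depend on $d$, and we may assume $\Sigma=1$.

Inner endomorphisms are the retractions $x\mapsto(x\lor u)\land v$ onto intervals $[u,v]$. The number $g_e$ equals $\Sigma$, or $g=\gcd(a+b,a+c)$, or $\gcd(a,b,c)$, according to whether the interval has one, two or more elements. Two-element intervals fall into $J$ classes, where $J$ is the number of non-minimal join-irreducible elements, and for them $\Phi_e(V)=\Z$. If $\gcd(a,b,c)=1$, we obtain
$$
H_n(L;V)=\Z_g^{\,Jr_{n,2}}\quad\text{for }g\neq0,\qquad H_n(L;V)=\Z^{J2^n}\quad\text{for }g=0,
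$$
in agreement with \cite[Theorem~5.11]{PP}. A common factor of the scalars is dealt with by \cite[Lemma~5.3]{PP}.
\end{example}

\begin{example}
Let $(X,\star)$ be a finite idempotent shelf without right units, and take coprime scalars $(a,b)$ for $\vdash$ and $\star$. Then $g_1=a$. For the least class, where $Me=\{e\}$, we have $g_e=a+b$, and $|Xe|$ is the number $\ell$ of orbits. All other $g_e$ equal $1$. Hence
$$
H(X;\Z)\cong H\bigl(T(a+b,\ell)\bigr)\oplus H\bigl(\widetilde C(\Delta)[1]\otimes T(a,|X|)\bigr),
$$
where $\Delta$ is the order complex of $\Inn(X)\setminus\{1\}$.
\end{example}

\section{Solutions of the Yang--Baxter equation}\label{sec:YB}

The complex of a solution is not a multi-term complex, but it is a quotient of one by a free action of a finite group. After establishing this, we apply the results of Section~\ref{sec:decomp} to an acting monoid larger than $\Inn(X)$.

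\subsection{The derived shelf}

A \emph{solution} is a map $r\colon X^2\to X^2$, written $r(x,y)=(\sigma_x(y),\tau_y(x))$, with $r_1r_2r_1=r_2r_1r_2$ on $X^3$. Here $r_i$ acts on the entries $i$ and $i+1$, and these maps are composed from right to left. We assume that $X$ is finite and that $r$ is \emph{left non-degenerate}, which means that all $\sigma_x$ are bijective. The map $r$ itself need not be bijective. Shelves, biracks, biquandles and cycle sets all give such solutions. Denote by $G$ the group generated by the $\sigma_x$; it acts on $X$ from the left.

The Yang--Baxter complex \cite{CES,LV} is
$$
C_n(X,r)=\Z X^n,\qquad\partial=\sum_{i=1}^n(-1)^{i-1}(d_i^l-d_i^r).
$$
The face $d_i^l$ applies $r_1\cdots r_{i-1}$ and deletes the first entry. The face $d_i^r$ applies $r_{n-1}\cdots r_i$ and deletes the last one.

We use the following facts from \cite{Sol,LYZ,LV}. First,
\begin{equation}\label{eq:sigma}
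\sigma_x\sigma_y=\sigma_{x'}\sigma_{y'}\quad\text{if }r(x,y)=(x',y').
\end{equation}
Next, the operation $y\lhd y'=\sigma_{y'}\tau_{\sigma_y^{-1}(y')}(y)$ makes $X$ a shelf, called the \emph{derived shelf}, and $G$ acts on it by automorphisms. Finally, the bijection
$$
\gamma(x_1,\dots,x_n)=\bigl(x_1,\ \sigma_{x_1}(x_2),\ \sigma_{x_1}\sigma_{x_2}(x_3),\ \dots\bigr)
$$
conjugates each $r_i$ to the map that replaces $(y_i,y_{i+1})$ with $(y_{i+1},y_i\lhd y_{i+1})$. In the coordinates $y=\gamma(x)$ the faces therefore become
\begin{equation}\label{eq:faces}
\begin{aligned}
d_i^l(y_1,\dots,y_n)&=\sigma_{y_i}^{-1}(y_1\lhd y_i,\dots,y_{i-1}\lhd y_i,\,y_{i+1},\dots,y_n),\\
d_i^r(y_1,\dots,y_n)&=(y_1,\dots,y_{i-1},y_{i+1},\dots,y_n).
\end{aligned}
\end{equation}

For $z\in X$ define a transformation $\rho_z$ of the set $X\sqcup G$ by
$$
x\rho_z=x\lhd z,\qquad g\rho_z=g\,\sigma_{g^{-1}(z)},
$$
and let $M$ be the monoid generated by these transformations.

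\begin{lemma}\label{lem:cover}
The monoid $M$ is an acting monoid for $(X,\lhd)$, and it is transitive on $G$. For $\theta_z=\rho_z-1$, the group $G$ acts freely on the complex $C(X;\Z G)$, with quotient $C(X,r)$.
\end{lemma}

\noindent For biquandles, a comparison of this kind with the derived quandle is made in \cite{IT}.

\begin{proof}
For $h\in G$ and $u\in X\sqcup G$ we have
\begin{equation}\label{eq:equiv}
h(u\rho_z)=(hu)\rho_{h(z)}.
\end{equation}
We must check that $\rho_z\rho_{z'}=\rho_{z'}\rho_{z\lhd z'}$. On $X$ this is distributivity. On $G$ it is enough, by \eqref{eq:equiv}, to evaluate at $1$. We have $1\rho_z\rho_{z'}=\sigma_x\sigma_y$ for $(x,y)=\gamma^{-1}(z,z')$, so the relation is \eqref{eq:sigma}. Transitivity follows from $g\rho_{g(x)}=g\sigma_x$, because $G$ is finite.

By \eqref{eq:equiv}, the diagonal left action of $G$ on $G\times X^n$ commutes with the differential. Every orbit contains exactly one tuple $(1,y_1,\dots,y_n)$, and on these representatives the differential is given by \eqref{eq:faces}.
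\end{proof}

\subsection{Betti numbers}

Let $\orb$ be the set of orbits of the derived shelf, that is the quotient of $X$ by the equivalence relation generated by identifying $x$ with $x\lhd y$. The group $G$ permutes $\orb$. Choose an idempotent $e$ such that $\Gamma=Me$ is a group, and let $\Gamma_0$ be its image in $\Inn(X,\lhd)$. This is a maximal subgroup of the minimal ideal of $\Inn(X,\lhd)$. If $r$ is bijective, then $(X,\lhd)$ is a rack and $\Gamma_0$ is its inner group.

\begin{lemma}\label{lem:order}
The order of $\Gamma$ divides $|G|\cdot|\Gamma_0|$.
\end{lemma}
\begin{proof}
An element $c$ of the kernel of $\Gamma\to\Gamma_0$ acts on $X$ as $e$ does. It is central in $\Gamma$, because
$$
(\rho_ze)c=\rho_zc=c\rho_{zc}=ce\rho_{ze}=c(\rho_ze).
$$
The group $\Gamma$ acts faithfully on $Xe\sqcup Ge$ and transitively on $Ge$. So the kernel acts freely on $Ge$, and its order divides $|Ge|$.

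By \eqref{eq:equiv}, an element of $G$ conjugates $e$ to an idempotent $e'\in M$ for which $Me'$ is a group. The idempotent $e'e$ lies in the group $Me$, so $e'e=e$, and likewise $ee'=e'$. Thus $e$ and $e'$ have the same fibers. The partition of $G$ into fibers of $e$ is therefore invariant under left multiplication, and $|Ge|$ divides $|G|$.
\end{proof}

\begin{theorem}\label{thm:YB}
Let $(X,r)$ be a finite left non-degenerate solution, and put $N=|G|\cdot|\Gamma_0|$. The map $\gamma$ induces an isomorphism
$$
H_n(X,r)\otimes\Z[1/N]\ \cong\ \Z[1/N]\bigl[\orb^n/G\bigr].
$$
In particular, only primes dividing $N$ occur in the torsion of $H_n(X,r)$, and
$$
\rk H_n(X,r)=\frac1{|G|}\sum_{g\in G}|\orb^g|^n,
$$
where $\orb^g$ is the set of orbits fixed by $g$.
\end{theorem}
\begin{proof}
Let $R=\Z[1/N]$ and $A=RM$. By Lemma~\ref{lem:order} we can form the idempotent $u=|\Gamma|^{-1}\sum_{c\in\Gamma}c$. It satisfies $mu=u$ for all $m\in M$, so the trivial left module $R\cong Au$ is projective. Moreover, $I$ is the augmentation ideal. Hence the trivial module alone is an admissible family, with $Q=R$.

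The functor $-\otimes_AR$ is exact, so $\bar P\to R\otimes_AE\otimes_AR=R\orb$ is a quasi-isomorphism. By Proposition~\ref{prop:change}, the projection $\T_A(E)\to\T_R(R\orb)$ is a quasi-isomorphism too, and its target has zero differential. Both complexes consist of projective left $A$-modules, so we may tensor them with $RG$. Transitivity gives $RG\otimes_AR=R$. Therefore the map
\begin{equation}\label{eq:proj}
C_n(X;RG)\to R\orb^n,\qquad(g,z_1,\dots,z_n)\mapsto([z_1],\dots,[z_n]),
\end{equation}
induces an isomorphism of $H_n(X;RG)$ onto $R\orb^n$. It commutes with $G$, and taking $G$-coinvariants is exact over $R$. Now use Lemma~\ref{lem:cover} and Burnside's formula for the number of orbits.
\end{proof}

A solution is involutive exactly when its derived operation is $\vdash$. These are the solutions given by cycle sets, and for them $\orb=X$ and $\Gamma_0=1$. We can now answer Question~9.18 of \cite{LV}.%
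\footnote{
For cycle sets one also uses a variant of the complex, in which one entry of a tuple is never deleted. It is the quotient of $C(X;\Z G)\otimes\Z X$ by $G$. The same proof shows that its homology has rank $|X^n/G|$ in the degree spanned by $n$-tuples, so the corollary applies to both versions.
}

\begin{corollary}
The $n$-th Betti number of a finite cycle set is the number of orbits of its permutation group $G$ on $X^n$. Knowing all Betti numbers is the same as knowing, for each $j$, the proportion of elements of $G$ with exactly $j$ fixed points. In particular, they determine $|X|$ and $|G|$.
\end{corollary}
\begin{proof}
The Betti numbers are the moments of the number of fixed points, and a distribution with finite support is determined by its moments. The largest value is $|X|$, and it is taken with probability $1/|G|$.
\end{proof}

\subsection{Torsion and normalized homology}

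The covering of Lemma~\ref{lem:cover} also gives bounds on torsion that do not depend on the degree.

\begin{proposition}\label{prop:torsion}
Let $(X,r)$ be a finite bijective left non-degenerate solution.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $c$ annihilates the torsion in rack homology of $(X,\lhd)$, then $cN^2$ annihilates the torsion of $H(X,r)$.
\item If $r$ is involutive, then $|G|$ annihilates the torsion of $H(X,r)$.
\end{enumerate}
\end{proposition}

\noindent When the derived rack is a connected quandle, one can take $c=|\Gamma_0|$ by the theorem of Saki and Faghihi \cite{SF}.

\begin{proof}
The idempotent $e$ acts trivially on $X$, so it is central by \eqref{eq:comm}. Then $Ge$ is invariant under $M$, whence $e=1$ and $M=\Gamma$. The set $G$ is a transitive $\Gamma$-set, and we have maps
$$
C(X;\Z)\longleftarrow C(X;\Z\Gamma)\longrightarrow C(X;\Z G)\longrightarrow C(X,r).
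$$
Each is a quotient by a free action, of a group of order $|\Gamma|$, $|\Gamma|/|G|$ and $|G|$ respectively.

Let $\alpha\in H(X,r)$ be a torsion class, and let $\beta\in H(X;\Z\Gamma)$ be its transfer. The image of $\beta$ in $H(X,r)$ is $|\Gamma|\alpha$. By Lemma~\ref{lem:ann} the left action of $\Gamma$ on $H(X;\Z\Gamma)$ is trivial, so projecting $\beta$ to $H(X;\Z)$ and transferring back gives $|\Gamma|\beta$. Hence $c|\Gamma|\beta=0$ and $c|\Gamma|^2\alpha=0$. This proves (i).

In the involutive case, $C(X;\Z)$ is the cellular complex of the rack space of a trivial rack. It has zero differential, and the space is homotopy equivalent to $\Omega(\bigvee_XS^2)$ \cite[Theorem~5.12]{FRS}. The complex $C(X;\Z G)$ belongs to a connected finite covering of this space. A connected $H$-space whose fundamental group is free abelian of finite rank is equivalent to the product of a torus and its universal covering. So the finite covering is equivalent to the base, and its homology is torsion-free. The transfer of $\alpha$ to $H(X;\Z G)$ thus vanishes, and $|G|\alpha=0$.
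\end{proof}

Suppose that the derived shelf is a spindle, as it is for a biquandle. The tuples fixed by some $r_i$ span the degenerate subcomplex, and the quotient by it computes \emph{normalized} homology $H^N(X,r)$.

\begin{corollary}
If $(X,\lhd)$ is a spindle, then $H^N_n(X,r)$ is a direct summand of $H_n(X,r)$. Its rank is the number of $G$-orbits on the words in $\orb^n$ that have no two equal neighbors.
\end{corollary}
\begin{proof}
In the coordinates $y$, degenerate tuples are those with two equal neighbors. Consider the $G$-equivariant map
$$
\pi(g,z_1,\dots,z_n)=(g,z_1,z_2-z_1,\dots,z_n-z_{n-1}).
$$
It kills degenerate tuples and is the identity modulo their span. To see that it is a chain map, make $X\sqcup G$ a spindle in which $z\in X$ acts by $\rho_z$ and elements of $G$ act trivially. Its rack complex is graded by the number of entries from $G$. The map $\pi$ is the homogeneous component, preserving this number, of the Litherland--Nelson chain map $(u_0,\dots,u_n)\mapsto(u_0,u_1-u_0,\dots,u_n-u_{n-1})$; see \cite{LN} and \cite[Theorem~4.8]{PP}.

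So $\pi$ splits off the normalized complex. The quasi-isomorphism \eqref{eq:proj} intertwines $\pi$ with the analogous projection of $R\orb^n$, and the rank follows.
\end{proof}

\section{Odds and ends}\label{sec:ends}

\subsection{Homological operations}

Przytycki and Putyra noticed that the exponents for the two-element Boolean algebra $B_1$ satisfy $r_{n+2}=r_{n+1}+2r_n$, and they looked for homological operations that would explain this \cite[Remark~5.7]{PP}. Lemma~\ref{lem:free} provides them. With $V$ as in Example~\ref{ex:lattice}, the complex $C(B_1;V)$ is the free ring on $\bot$ and $\top$, with $\partial\bot=a+b$ and $\partial\top=a+c$. If $g=\gcd(a+b,a+c)\neq0$, choose a basis $z,y$ of $\Z B_1$ with $\partial z=g$ and $\partial y=0$. Appending $y$, $zy+yz$ or $z^2$ to a cycle gives an isomorphism
$$
H_{n+1}\oplus H_n\oplus H_n\ \cong\ H_{n+2}.
$$
In general, \eqref{eq:tensor} makes $H(X;V)$ a right module over the ring $H(\T_A(E))$, and Proposition~\ref{prop:change} describes this ring of operations.

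\subsection{Infinite quandles}

Theorem~\ref{thm:paths} does not require finiteness. Let $X$ be a rack and $W$ an acting monoid which is a group with the rational homology of a point. For rack homology over $\Q$ the trivial module is then an admissible family. By Shapiro's lemma,
$$
\sum_n\dim H_n(X;\Q)\,t^n=\Bigl(1-t\sum_x\sum_j\dim H_j(W_x;\Q)\,t^j\Bigr)^{-1},
$$
provided the coefficients on the right are finite. Here $x$ runs over representatives of the orbits and $W_x$ is the stabilizer.

Every Coxeter group has the rational homology of a point \cite{Dav}. Consider the graph whose vertices are the Coxeter generators, with an edge wherever the product of two distinct generators has odd order. By Brink's theorem \cite{Bri}, the centralizer of a generator is a semidirect product of a normal Coxeter subgroup and the fundamental group of its component in this graph. The components correspond to the conjugacy classes of reflections. This proves the following.

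\begin{proposition}
Let $X$ be the quandle of all reflections in a Coxeter group of finite rank. If the above graph has $c$ components and first Betti number $h$, then the rack homology of $X$ has the series of Betti numbers $1/(1-ct-ht^2)$.
\end{proposition}

\noindent For the affine groups $\widetilde A_n$ with $n\geqslant2$ we get the Fibonacci numbers.

\subsection{Scalars that are not isolated}

The last example computed in \cite{PP} shows both the use and the limits of our formula. It is the set $X=\{0,1\}^2$ with
$$
(x_1,x_2)\star_1(y_1,y_2)=(x_1,y_2),\qquad(x_1,x_2)\star_2(y_1,y_2)=(y_1,x_2),
$$
with scalars $(4,5,2,0)$ for $\vdash,\star_1,\star_2,\dashv$, and with $V$ the kernel of the augmentation of $\Z X$. There are four classes of idempotents. We have $g_e=4$ for the identity, $g_e=9$ and $g_e=6$ for the two incomparable middle classes, and $g_e=11$ for the constant maps.

At the prime $3$ Theorem~\ref{thm:idem} applies and gives $(\Z_3\oplus\Z_9)^{r_{n,2}}$ in every degree $n$. For $n\leqslant3$ this is what was found in \cite{PP} by computer. At the prime $2$ two comparable classes are resonant. In degree two the right-hand side of \eqref{eq:idem} has $2$-torsion $\Z_2^3\oplus\Z_4^3$, whereas the group computed in \cite{PP} is $\Z_2^{10}\oplus\Z_4^3$. So extensions between resonant modules do contribute to homology. We do not know whether the Betti numbers of a finite regular multishelf satisfy a linear recurrence for all scalars.

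\end{document}
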